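\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A covering proof of the Choquet and Kellogg properties
when $p=1$ in metric spaces
\footnote{{\it Keywords\,}: metric measure space, Hausdorff content,
$1$-fine topology, Choquet property, fine Kellogg property,
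quasi-Lindel\"of principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Choquet property, the fine Kellogg property and the
quasi-Lindel\"of principle for the $1$-fine topology, established by Lahti in
complete doubling metric measure spaces with a Poincar\'e inequality, all follow
from one elementary lemma on coverings by balls.
\end{abstract}

\section{Introduction}

Potential theory has two basic ways of saying that a set is small: it may have
small \emph{capacity}, or it may be \emph{thin} at a given point. The first leads
to quasiopen sets and the second to the fine topology. Three classical results
connect the two. By the fine Kellogg property, the points of a set $A$ at which
$A$ is thin form a set of capacity zero. By the Choquet property, the set of all
points at which $A$ is thin has open neighborhoods that meet $A$ in sets of
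arbitrarily small capacity. By the quasi-Lindel\"of principle, any union of
finely open sets agrees with a countable subunion up to a set of capacity zero.
For $1<p<\infty$, we refer to \cite{HW,HKM} in Euclidean spaces and to
\cite{BBL-SS,BBL-CCK} in metric spaces; an axiomatic study is given in \cite{Fug}.

For $p=1$, the fine topology on metric spaces was introduced in \cite{L-FC}.
Lahti \cite[Corollary 4.7, Theorems 5.2, 6.11 and 6.14]{L-CK} then proved the
three results above, and showed that $1$-finely open sets are $1$-quasiopen.
His argument, which is the only one we are aware of, starts with the fine Kellogg
property. This is obtained from Choquet's capacitability theorem and from the
existence of subsets of finite Hausdorff measure, which in turn rests on
Frostman's lemma and the Krein--Milman theorem. The quasi-Lindel\"of principle
comes next. Quasiopenness, and finally the Choquet property, require in addition
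the weak Cartan property for $1$-superminimizers \cite{L-WC} and the
quasi-semicontinuity of functions of bounded variation ($\mathrm{BV}$ functions).

Here we reprove these four results, with the same hypotheses and conclusions,
using none of those tools; see Theorems \ref{thm:Choquet} and \ref{thm:Lindelof}
and Corollaries \ref{cor:Kellogg} and \ref{cor:quasiopen}. The implications now
run as follows.
\[
\textrm{Lemma \ref{lem:covering}}\implies
\begin{cases}
\textrm{Choquet property}\implies
\begin{cases}
\textrm{Fine Kellogg property}\\
\textrm{Finely open sets are quasiopen}
\end{cases}\\
\textrm{Quasi-Lindel\"of principle}
\end{cases}
\]
The idea is to work with Hausdorff content instead of Hausdorff measure. The
content of any bounded set is finite, so that an inequality of the form
$m\le m/2$ gives $m=0$, with no need for measurability or for subsets of finite
measure. Such an inequality arises because a small ball that touches a point of
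thinness of $A$ can be traded, in a covering of $A$, for balls of half the total
cost. The remaining balls can be discarded, finitely many at a time.

This trading of balls is the classical way of bounding upper densities of
Hausdorff content from below, see \cite[2.10.19(2)]{Fed} and
\cite[Chapter 6]{PM}, and a version of it ends the proof of
\cite[Theorem 4.6]{L-CK}. For related passages from local to global estimates of
Hausdorff content, see \cite{Fer,MO}. Minimizing the size of what a subfamily
leaves uncovered is also the method of the usual proofs of the quasi-Lindel\"of
principle \cite{HKM,L-CK}. Our observation is that the two devices together give
the Choquet property and the quasi-Lindel\"of principle directly.

The link between capacity and content is the boxing inequality, due to Gustin
\cite{Gus} in Euclidean spaces and to Kinnunen, Korte, Shanmugalingam and
Tuominen \cite{KKST} in metric spaces. We include a proof of the version that we
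need. Thus the only results on Sobolev spaces that we quote are the textbook facts
listed in the next section.

\section{Preliminaries}\label{sec:prelis}

This section fixes the setting, which is that of \cite{L-CK}, and lists the
background results that we use.

Let $(X,d)$ be a complete metric space with more than one point, and let $\mu$ be
a Borel regular outer measure on $X$. Balls $B=B(x,r)$ are open and come with a
specified center and radius, and $aB:=B(x,ar)$. We make two standing assumptions,
with constants $C_d,\lambda\ge 1$ and $C_P>0$. First, $\mu$ is doubling:
$0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$. In particular, $X$ is separable
and bounded sets have compact closure. Second, the $(1,1)$-Poincar\'e inequality
\[
\frac{1}{\mu(B)}\int_B|u-u_B|\,d\mu
\le \frac{C_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
holds whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of
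$u\in L^1_{\mathrm{loc}}(X)$. Here $u_B$ is the mean of $u$ over $B$, and a Borel
function $g\ge 0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve $\gamma$
with end points $x$ and $y$. A \emph{$1$-weak upper gradient} is a measurable
$g\ge0$ that satisfies this outside a curve family of zero $1$-modulus.
The letter $C$ stands for positive constants that depend only on $C_d$, $C_P$ and
$\lambda$.

The space $N^{1,1}(X)$ consists of the everywhere defined integrable functions
that have an integrable upper gradient. For $A\subset D\subset X$, the
\emph{$1$-capacity} and the \emph{variational $1$-capacity} are
\[
\capa_1(A):=\inf\int_X(|u|+g)\,d\mu
\qquad\textrm{and}\qquad
\rcapa_1(A,D):=\inf\int_X g\,d\mu.
\]
In both infima, $u\in N^{1,1}(X)$ is at least $1$ on $A$ and $g$ is an upper
gradient of $u$; in the second, $u$ must also vanish outside $D$.

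We take the following facts from the monograph \cite{BB}.
\begin{itemize}
\item[(a)] In the Poincar\'e inequality and in the above infima, $g$ may equally
well be a $1$-weak upper gradient. If $g\in L^1(X)$ is an upper gradient of
$u\in N^{1,1}(X)$ and $t,\delta>0$, then $g\chi_{\{t<u\le t+\delta\}}$ is a
$1$-weak upper gradient of $\min\{\delta,(u-t)_+\}$. See
\cite[Chapters 1 and 2]{BB}.
\item[(b)] The set function $\capa_1$ is monotone and countably subadditive, and
$\capa_1(A)$ is the infimum of $\capa_1(G)$ over open sets $G\supset A$. See
\cite[Chapter 1 and Theorem 5.31]{BB}.
\item[(c)] If $A\subset B(x,r)$ and $r<\frac18\diam X$, then
\[
\capa_1(A)\le C(1+r)\rcapa_1(A,B(x,2r)).
\]
See \cite[Proposition 6.16]{BB}.
\end{itemize}

For a ball $B$ of radius $r$, write $h(B):=\mu(B)/r$. For $R>0$, the
\emph{Hausdorff content} $\cH_R(A)$ of codimension one is the infimum of
$\sum_i h(B_i)$ over all finite or countable coverings of $A$ by balls $B_i$ of
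radius at most $R$. It is monotone and countably subadditive in $A$,
nonincreasing in $R$, and finite when $A$ is bounded.

\begin{definition}
A set $A\subset X$ is \emph{$1$-thin} at $x\in X$ when
\begin{equation}\label{eq:thin}
r\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}\to 0
\quad\textrm{as }r\to 0.
\end{equation}
The points at which this fails form the \emph{$1$-base} $b_1A$.
A set $U\subset X$ is \emph{$1$-finely open} when
$U\cap b_1(X\setminus U)=\emptyset$. It is \emph{$1$-quasiopen} when there are
open sets $G$ of arbitrarily small $1$-capacity for which $U\cup G$ is open.
\end{definition}

\section{Coverings by balls}

In this section we express thinness in terms of coverings, and then prove the
lemma from which the main results follow.

The first step is known; see \cite{KKST} and
\cite[Theorem 4.3 and the proof of Theorem 5.1]{HaKi}. We follow the usual proof
of the boxing inequality, except that truncations take the place of perimeters.

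\begin{proposition}\label{prop:boxing}
Every $A\subset X$ satisfies
\[
\capa_1(A)\le 2C_d\,\cH_1(A)\qquad\textrm{and}\qquad \cH_1(A)\le C\capa_1(A).
\]
\end{proposition}

\begin{proof}
For a ball $B$ of radius $r\le 1$, the test function $(1-\dist(\cdot,B)/r)_+$
gives $\capa_1(B)\le(1+1/r)\mu(2B)\le 2C_dh(B)$. The first inequality follows by
subadditivity.

For the second, by (b) we may take $A$ to be open and of finite capacity. Let
$u\in N^{1,1}(X)$ with $u\ge1$ on $A$, and let $g\in L^1(X)$ be an upper gradient
of $u$. The function $\varphi(t):=\int_{\{u\le t\}}g\,d\mu$ is nondecreasing, and
so
\[
\int_0^1\big(\mu(\{u>t\})+\varphi'(t)\big)\,dt\le\int_X(|u|+g)\,d\mu=:M.
\]
Fix $t\in(0,1)$ such that $\varphi'(t)$ exists and $\mu(E)+\varphi'(t)\le M$,
where $E:=\{u>t\}\supset A$. The functions $u_j:=\min\{1,j(u-t)_+\}$, $j\in\N$,
tend to $\chi_E$ pointwise. By (a) they have the $1$-weak upper gradients
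$g_j:=jg\chi_{\{t<u\le t+1/j\}}$, and $\int_Xg_j\,d\mu\to\varphi'(t)$.

Let $x\in A$. Since $A$ is open, the inequality
\begin{equation}\label{eq:half}
\mu(E\cap B(x,r))\le\tfrac12\mu(B(x,r))
\end{equation}
fails for all small $r$. Let $r_x$ be the smallest of the numbers
$2^{-k}/(5\lambda)$, $k=0,1,\ldots$, that satisfies \eqref{eq:half}; if there is
none, let $r_x:=1/(5\lambda)$. Put $B_x:=B(x,r_x)$. In both cases
\eqref{eq:half} fails for $r_x/2$, and therefore
$\mu(B_x)\le 2C_d\,\mu(E\cap B_x)$. In the first case, dominated convergence and
the Poincar\'e inequality for $u_j$ also give
\[
\mu(E\cap B_x)\le\int_{B_x}|\chi_E-(\chi_E)_{B_x}|\,d\mu
\le C_Pr_x\liminf_{j\to\infty}\int_{\lambda B_x}g_j\,d\mu.
\]
Hence in both cases
\[
h(5\lambda B_x)\le Ch(B_x)
\le C\Big(\mu(E\cap B_x)+\liminf_{j\to\infty}\int_{\lambda B_x}g_j\,d\mu\Big).
\]
The $5$-covering theorem provides countably many points $x_i\in A$ such that the
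balls $\lambda B_{x_i}$ are disjoint and the balls $5\lambda B_{x_i}$ cover $A$.
The latter have radius at most $1$. Summing over $i$ and using Fatou's lemma, we
get $\cH_1(A)\le C(\mu(E)+\varphi'(t))\le CM$. Now take the infimum over $u$
and $g$.
\end{proof}

\begin{definition}
A ball $B$ of radius $r$ is \emph{light} for a set $A\subset X$ if
\[
\cH_r(A\cap B)\le\tfrac12h(B),
\]
and \emph{heavy} for $A$ otherwise.
\end{definition}

A ball that is light for $A$ is light for all subsets of $A$, and a ball that
does not meet $A$ is light for $A$.

\begin{lemma}\label{lem:light}
If $A\subset X$ is $1$-thin at $x\in X$, then there is $R>0$ such that every ball
$B$ of radius at most $R$ with $x\in\overline B$ is light for $A$.
\end{lemma}

\begin{proof}
Let $B$ have radius $s<\frac1{16}\diam X$ and let $x\in\overline B$, so that
$B\subset B(x,2s)\subset 4B$. Put $A_s:=A\cap B(x,2s)$. Replacing the metric $d$
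by $d/s$ multiplies upper gradients by $s$ and leaves $C_d$, $C_P$ and $\lambda$
unchanged. In the new metric, $B(x,2s)$ has radius $2$, the content $\cH_1$
becomes $s\cH_s$, and $\rcapa_1$ becomes $s\rcapa_1$. Thus
Proposition \ref{prop:boxing} and (c), applied in the new metric, give
$\cH_s(A_s)\le C\rcapa_1(A_s,B(x,4s))$. Since
$\mu(B(x,2s))\le C_d^2\mu(B)$, it follows that
\begin{equation}\label{eq:light}
\frac{\cH_s(A\cap B)}{h(B)}
\le Cs\frac{\rcapa_1(A\cap B(x,2s),B(x,4s))}{\mu(B(x,2s))}.
\end{equation}
The right-hand side depends on $B$ only through $s$, and by \eqref{eq:thin} it
tends to zero with $s$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:covering}
Let $A\subset X$ be bounded, let $0<R\le 1$, and let $\cF$ be a family of subsets
of $X$ that contains $\emptyset$ and is closed under finite unions. Assume that
for every ball $B$ of radius at most $R$ there is $F_B\in\cF$ such that $B$ is
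light for $A\setminus F_B$. Then
\[
\inf_{F\in\cF}\capa_1(A\setminus F)=0.
\]
\end{lemma}

\begin{proof}
Let $m:=\inf_{F\in\cF}\cH_R(A\setminus F)$, which is finite because $A$ is
bounded. Given $\eps>0$, choose $F\in\cF$ and a covering of $A\setminus F$ by
balls $B_i$ of radius at most $R$ with $\sum_ih(B_i)<m+\eps$. Choose $N$ with
$\sum_{i>N}h(B_i)<\eps$, and put
$F':=F\cup F_{B_1}\cup\dots\cup F_{B_N}\in\cF$. Then
\[
A\setminus F'\subset\bigcup_{i\le N}\big((A\setminus F_{B_i})\cap B_i\big)
\cup\bigcup_{i>N}B_i,
\]
and so
\[
m\le\cH_R(A\setminus F')\le\frac12\sum_{i\le N}h(B_i)+\sum_{i>N}h(B_i)
\le\frac{m+\eps}{2}+\eps.
\]
Letting $\eps\to0$ gives $m\le m/2$, that is, $m=0$. This proves the lemma, since
$\capa_1\le 2C_d\cH_1\le 2C_d\cH_R$ by Proposition \ref{prop:boxing}.
\end{proof}

\section{The Choquet and Kellogg properties}

In this section we apply Lemma \ref{lem:covering} to finite unions of closures of
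heavy balls. From now on $x_0\in X$ is a fixed point.

\begin{theorem}[Choquet property]\label{thm:Choquet}
For any $A\subset X$ and $\eps>0$, the set $X\setminus b_1A$ is contained in an
open set $W$ with $\capa_1(W\cap A)<\eps$.
\end{theorem}

\begin{proof}
For $k\in\N$, let $A_k:=A\cap B(x_0,k)$. Let $\cF_k$ consist of the finite
(possibly empty) unions of sets $\overline B$, where $B$ is heavy for $A$ and has
radius at most $1/k$. The hypothesis of Lemma \ref{lem:covering} holds for $A_k$,
$R=1/k$ and $\cF_k$: take $F_B:=\overline B$ if $B$ is heavy for $A$, and
$F_B:=\emptyset$ otherwise. Hence there is a closed set $F_k\in\cF_k$ with
$\capa_1(A_k\setminus F_k)<2^{-k}\eps$. The set
\[
W:=\bigcup_{k=1}^\infty\big(B(x_0,k)\setminus F_k\big)
\]
is open, and
$\capa_1(W\cap A)\le\sum_k\capa_1(A_k\setminus F_k)<\eps$.
If $A$ is $1$-thin at $x$, then for all large $k$ we have $x\in B(x_0,k)$ and, by
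Lemma \ref{lem:light}, $x\notin F_k$. Thus $x\in W$.
\end{proof}

The next two results are deduced in the standard way, as for $p>1$ in
\cite{BBL-CCK}.

\begin{corollary}[Fine Kellogg property]\label{cor:Kellogg}
For any $A\subset X$, the set $A\setminus b_1A$ has $1$-capacity zero.
\end{corollary}

\begin{proof}
For each $\eps>0$ it is contained in the set $W\cap A$ of
Theorem \ref{thm:Choquet}.
\end{proof}

\begin{corollary}\label{cor:quasiopen}
If $U\subset X$ is $1$-finely open, then it is $1$-quasiopen.
\end{corollary}

\begin{proof}
Let $\eps>0$. Theorem \ref{thm:Choquet} with $A=X\setminus U$ gives an open set
$W\supset U$ with $\capa_1(W\setminus U)<\eps$. By (b), there is an open set
$G\supset W\setminus U$ with $\capa_1(G)<\eps$. Then $U\cup G=W\cup G$ is open.
\end{proof}

\begin{remark}
Thinness was used only to make the right-hand side of \eqref{eq:light} at most
$1/2$ for small $s$. Consequently there is $c>0$, depending only on $C_d$, $C_P$
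and $\lambda$, such that Theorem \ref{thm:Choquet} and
Corollary \ref{cor:Kellogg} remain true when $b_1A$ is replaced by the subset on
which the upper limit of the quantity in \eqref{eq:thin} is at least $c$.
\end{remark}

\section{The quasi-Lindel\"of principle}

In this section we apply Lemma \ref{lem:covering} once more, now to finite unions
of $1$-finely open sets. The results of the previous section are not needed.

\begin{theorem}\label{thm:Lindelof}
Let $\cV$ be any collection of $1$-finely open subsets of $X$. Then some countable
$\cV'\subset\cV$ satisfies
\[
\capa_1\Big(\bigcup\cV\setminus\bigcup\cV'\Big)=0.
\]
\end{theorem}

\begin{proof}
For $k\in\N$, let $A_k$ be the set of those $x\in B(x_0,k)$ for which there is
$U_x\in\cV$ such that all balls of radius at most $1/k$ containing $x$ are light
for $X\setminus U_x$. By Lemma \ref{lem:light},
$\bigcup\cV\subset\bigcup_kA_k$.

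Let $\cF$ consist of the finite (possibly empty) unions of members of $\cV$. The
hypothesis of Lemma \ref{lem:covering} holds for $A_k$, $R=1/k$ and $\cF$: take
$F_B:=U_x$ if $B$ contains some $x\in A_k$, and $F_B:=\emptyset$ if $B$ does not
meet $A_k$. Hence for every $j\in\N$ there is a finite $\cV_{j,k}\subset\cV$ with
$\capa_1(A_k\setminus\bigcup\cV_{j,k})<1/j$. The collection
$\cV':=\bigcup_{j,k}\cV_{j,k}$ is countable, and
$\capa_1(A_k\setminus\bigcup\cV')=0$ for every $k$. Countable subadditivity
finishes the proof.
\end{proof}

\begin{remark}
The proofs in \cite{L-CK} pass through two results of independent interest,
namely the existence of subsets of finite codimension one Hausdorff measure and
the existence of strict subsets of $1$-finely open sets. We have neither used nor
reproved these. Our argument is specific to $p=1$, since it depends on capacity
being comparable to a Hausdorff content.
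\end{remark}

\end{document}
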